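\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\slo}{|\partial\phi|}
\newcommand{\sto}{\stackrel{\sigma}{\to}}
\newcommand{\dr}{\,{\rm d}r}
\newcommand{\ou}{\overline u}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short convergence proof for the De Giorgi scheme]{A short convergence proof for the De Giorgi scheme\\ for curves of maximal slope}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The De Giorgi scheme approximates gradient flows in metric spaces by minimizing, at each time step, the residual of the energy-dissipation balance. Stefanelli proved that it converges to curves of maximal slope, under either a convexity assumption or a one-sided Taylor-expansion condition. We give a short proof of these results, which needs no measurable selection, no compactness argument with respect to the time step, and no Gronwall estimate. The proof also removes some assumptions from the nonconvex case.
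\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Curves of maximal slope \cite{DMT,AGS} give a meaning to gradient flows in spaces with no linear structure, such as the spaces of probability measures in which many diffusion equations are set \cite{JKO}. They are defined by a single scalar balance. For a smooth potential $\phi$ on $\R^d$ and conjugate exponents $p,q>1$, the balance is
\[
\phi(u(t))+\frac1p\int_0^t|u'|^p\dr+\frac1q\int_0^t|\nabla\phi(u)|^q\dr-\phi(u(0))=0,
\]
and it characterizes the solutions of $|u'|^{p-2}u'+\nabla\phi(u)=0$. The \emph{De Giorgi scheme} discretizes the left-hand side over one step of length $\tau$. Given $u_{i-1}$, it selects $u_i$ by minimizing the \emph{residual}
\begin{equation}\label{eq:intro}
u\mapsto \phi(u)+\frac{\tau^{1-p}}{p}|u-u_{i-1}|^p+\frac{\tau}{q}|\nabla\phi(u)|^q-\phi(u_{i-1}).
\end{equation}

The scheme is due to J\"ungel, Stefanelli, \& Trussardi \cite{JST}. Its general metric theory was developed by Stefanelli \cite{S} in three theorems. The first says that discrete trajectories converge, up to subsequences, if the sum of the positive parts of their residuals tends to zero. The second and the third verify this condition for the scheme, under a convexity assumption and under a one-sided Taylor-expansion condition, respectively. Most of the work in \cite{S} goes into the third.

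In this note we prove all three theorems. Two observations shorten the argument.

First, \eqref{eq:intro} is affine in the pair of coefficients $(\tau^{1-p}/p,\tau/q)$. Its minimum value is therefore a concave function of this pair, hence locally Lipschitz in $\tau$. Where the derivative in $\tau$ exists, it can be read off from any one minimizer. One never needs to know how minimizers depend on $\tau$.

Second, no separate a priori estimate is needed. The residual of a step is small if energy and slope are controlled at the preceding step. They are so controlled if the earlier residuals are small, because residuals telescope. One induction thus concludes both the convex and the nonconvex case.

As a by-product, the nonconvex theorem holds without separability, for weak topologies, and for a larger class of partitions. Subsection \ref{sec:lit} records which ingredients come from earlier work.

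Notation is fixed in Section \ref{sec:prel} and the theorems are stated in Section \ref{sec:main}. Their proofs occupy Sections \ref{sec:cond}--\ref{sec:nonconvex}. Section \ref{sec:remark}, on which the proofs do not depend, comments on the convexity assumption.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}

Fix a complete metric space $(U,d)$, a functional $\phi:U\to(-\infty,\infty]$, a final time $T>0$, and $p,q>1$ with $1/p+1/q=1$. We write $x^\pm=\max\{\pm x,0\}$.

The class $AC^p([0,T];U)$ consists of the curves $u$ for which some $m\in L^p(0,T)$ satisfies $d(u(s),u(t))\le\int_s^t m\dr$ whenever $0\le s\le t\le T$. For such curves the \emph{metric derivative} $|u'|(t)=\lim_{s\to t}d(u(s),u(t))/|t-s|$ exists almost everywhere and is the least admissible $m$ \cite[Thm.~1.1.2]{AGS}.

For $\psi:U\to(-\infty,\infty]$ we set $D(\psi)=\{\psi<\infty\}$. The \emph{local slope} of $\psi$ is
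\[
|\partial\psi|(u)=\limsup_{z\to u}\frac{(\psi(u)-\psi(z))^+}{d(u,z)},\qquad u\in D(\psi),
\]
with the value $0$ if $u$ is isolated in $U$, and it is extended by $\infty$ outside $D(\psi)$. We will use the classical \emph{slope estimate} \cite[Lem.~3.1.3]{AGS}: for $\tau>0$ and $v\in U$,
\begin{equation}\label{eq:slope}
u\in D(\psi)\ \text{minimizes}\ \psi+\frac{\tau^{1-p}}{p}d^p(v,\cdot)
\quad\Rightarrow\quad |\partial\psi|^q(u)\le\tau^{-p}d^p(v,u).
\end{equation}
To see this, take $z\ne u$ and put $\ell=d(v,u)$, $\delta=d(u,z)$. Minimality and the triangle inequality give
\[
\psi(u)-\psi(z)\le\frac{\tau^{1-p}}{p}\big((\ell+\delta)^p-\ell^p\big)\le\tau^{1-p}(\ell+\delta)^{p-1}\delta .
\]
Hence $|\partial\psi|(u)\le(\ell/\tau)^{p-1}$, which is \eqref{eq:slope} because $(p-1)q=p$.

The functional $\psi$ is \emph{$(\kappa,p)$-generalized-geodesically convex} if any $v_0,v_1\in D(\psi)$ are joined by a curve $\gamma:[0,1]\to U$, with $\gamma(0)=v_0$ and $\gamma(1)=v_1$, along which
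\[
\psi(\gamma(\theta))\le(1-\theta)\psi(v_0)+\theta\psi(v_1)-\frac{\kappa}{p}\theta(1-\theta)d^p(v_0,v_1)\qquad\forall\theta\in[0,1].
\]
The word ``generalized'' is dropped if $\gamma$ can be taken to be a constant-speed geodesic.

Finally, $\slo$ is a \emph{strong upper gradient} if, for every $u\in AC^p([0,T];U)$, the function $\slo\circ u$ is Borel and
\begin{equation}\label{eq:sug}
|\phi(u(t))-\phi(u(s))|\le\int_s^t\slo(u)\,|u'|\dr\qquad\forall\,0\le s\le t\le T.
\end{equation}

\begin{definition}[Curve of maximal slope]
A \emph{curve of maximal slope} is a curve $u\in AC^p([0,T];U)$ with $\phi\circ u\in W^{1,1}(0,T)$ and
\begin{equation}\label{eq:cms}
\phi(u(t))+\frac1p\int_0^t|u'|^p\dr+\frac1q\int_0^t\slo^q(u)\dr=\phi(u(0))\qquad\forall t\in[0,T].
\end{equation}
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

For $\tau>0$, $v\in D(\phi)$, and $u\in U$, the Euler functional $E$ and the residual $G$ are
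\begin{align*}
E(\tau,v,u)&=\phi(u)+\frac{\tau^{1-p}}{p}d^p(v,u)-\phi(v),\\
G(\tau,v,u)&=E(\tau,v,u)+\frac{\tau}{q}\slo^q(u).
\end{align*}
Let $M_E(\tau,v)$ and $M_G(\tau,v)$ be their sets of minimizers with respect to $u$, and let $\hG(\tau,v)=\inf_u G(\tau,v,u)$. On a partition $0=t_0<\dots<t_N=T$ with steps $\tau_i=t_i-t_{i-1}$, the scheme starts from some $u_0\in D(\phi)$ and picks
\begin{equation}\label{eq:scheme}
\boxed{u_i\in M_G(\tau_i,u_{i-1})\quad\text{for } i=1,\dots,N.}
\end{equation}
The piecewise constant interpolant of any points $u_0,\dots,u_N$ is given by $\ou(0)=u_0$ and $\ou=u_i$ on $(t_{i-1},t_i]$.

\subsection{Assumptions}
The standing assumptions are those of \cite{S}. They involve an initial datum $u^0$ and a Hausdorff topology $\sigma$ on $U$:
\begin{align}
&u_n\sto u,\ v_n\sto v\quad\Rightarrow\quad d(u,v)\le\liminf_{n\to\infty}d(u_n,v_n);\label{eq:A1}\\
&u^0\in D(\phi);\label{eq:A2}\\
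&\text{every sublevel $\{\phi\le c\}$ is sequentially $\sigma$-compact};\label{eq:A3}\\
&\text{$\slo$ is a strong upper gradient, and is sequentially $\sigma$-lower}\nonumber\\
&\qquad\text{semicontinuous on $d$-bounded subsets of sublevels of $\phi$.}\label{eq:A4}
\end{align}
By \eqref{eq:A3}, $\phi$ is sequentially $\sigma$-lower semicontinuous and attains its infimum. Adding a constant, we assume from now on that $\phi\ge0$.

The Direct Method gives $M_E(\tau,v)\neq\emptyset$. Every $w\in M_E(\tau,v)$ satisfies $E(\tau,v,w)\le E(\tau,v,v)=0$. Together with \eqref{eq:slope}, this yields
\begin{equation}\label{eq:euler}
\phi(w)\le\phi(v),\qquad \tau\slo^q(w)\le\tau^{1-p}d^p(v,w)\le p\,\phi(v).
\end{equation}
In particular $\hG(\tau,v)$ is finite. Minimizing sequences for $G(\tau,v,\cdot)$ are thus $d$-bounded and lie in a sublevel of $\phi$, so the Direct Method gives $M_G(\tau,v)\ne\emptyset$ as well.

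Convergence of the scheme is proved under one of two further assumptions. The \emph{convexity assumption} asks for $\tau_*>0$ and $\lambda\in\R$ such that, for all $\tau\in(0,\tau_*)$ and $v\in D(\phi)$,
\begin{equation}\label{eq:convex}
\begin{gathered}
E(\tau,v,\cdot)\ \text{is $(\kappa,p)$-generalized-geodesically convex,}\\
\text{where}\ \kappa=(p-1)\tau^{1-p}+\lambda.
\end{gathered}
\end{equation}
The \emph{one-sided Taylor-expansion condition} asks for $\tau_*>0$ and, for each $C>0$, for a measurable $g:(0,\tau_*)\to[0,\infty]$ with $\tau^{-1}\int_0^\tau g\dr\to0$ as $\tau\to0$, such that
\begin{equation}\label{eq:taylor}
\begin{gathered}
\slo^q(u)-\big|\partial(\phi+\tau\slo^q/q)\big|^q(u)\le g(\tau)\quad\text{whenever}\\
\tau\in(0,\tau_*),\quad \max\{\phi(v),\tau\slo^q(v)\}\le C,\quad u\in M_G(\tau,v).
\end{gathered}
\end{equation}

\subsection{Convergence results}
In all three statements, \eqref{eq:A1}--\eqref{eq:A4} are in force and $\{0=t^n_0<\dots<t^n_{N^n}=T\}$ are partitions with steps $\tau^n_i$ and $\tau^n:=\max_i\tau^n_i\to0$.

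\begin{theorem}[Conditional convergence]\label{thm:1}
Let $u^n_0\in D(\phi)$ form a $d$-bounded sequence with $u^n_0\sto u^0$ and $\phi(u^n_0)\to\phi(u^0)$. Let $u^n_1,\dots,u^n_{N^n}\in D(\slo)$ be any points such that
\begin{equation}\label{eq:cond}
\rho^n:=\sum_{i=1}^{N^n}\big(G(\tau^n_i,u^n_{i-1},u^n_i)\big)^+\to0 .
\end{equation}
Then there is a curve of maximal slope $u$ with $u(0)=u^0$ such that, along a subsequence, $\ou^n(t)\sto u(t)$ for all $t\in[0,T]$.
\end{theorem}

\begin{theorem}[Convergence in the geodesically convex case]\label{thm:2}
Assume \eqref{eq:convex}, with $\lambda\ge0$ or $p>2$, and let $\tau^n<\tau_*$. Then any solutions $\{u^n_i\}$ of \eqref{eq:scheme} with $u^n_0=u^0$ satisfy \eqref{eq:cond} and the conclusion of Theorem~\ref{thm:1}.
\end{theorem}

\begin{theorem}[Convergence without geodesic convexity]\label{thm:3}
Assume \eqref{eq:taylor}, let $\tau^n<\tau_*$, and suppose that, for some constant $R$,
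\begin{equation}\label{eq:mesh}
\tau^n_i\le R\,\tau^n_{i-1}\qquad\text{for all $n$ and } i=2,\dots,N^n.
\end{equation}
Then any solutions $\{u^n_i\}$ of \eqref{eq:scheme} with $u^n_0\in M_E(\tau^n,u^0)$ satisfy \eqref{eq:cond} and the conclusion of Theorem~\ref{thm:1}.
\end{theorem}

Theorems \ref{thm:1} and \ref{thm:2} are \cite[Thms.~3.1 and 3.2]{S}. Theorem \ref{thm:3} contains \cite[Thm.~3.3]{S}. That result also requires $U$ to be separable, $\sigma$ to be the metric topology, and the averages of $g$ to be monotone. Moreover, it asks for $\tau^n_i\le(1+C\tau^n)\tau^n_{i-1}$, which implies \eqref{eq:mesh} with $R=1+CT$.

\subsection{Literature}\label{sec:lit}
The reduction to condition \eqref{eq:cond} comes from \cite{JST,S}. Our proof of Theorem \ref{thm:1} is the usual argument by compactness and lower semicontinuity, as in \cite[Sec.~4]{S}, with the Ascoli--Arzel\`a step of \cite[Prop.~3.3.1]{AGS} written out. In the convex case we test $G$ with an Euler minimizer, following \cite[Thm.~5.2]{JST} and \cite[Sec.~5]{S}. We claim no novelty for these parts.

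The idea of differentiating a minimum value with respect to the time step is De Giorgi's; see \cite[Lem.~2.5]{A}, \cite[Thm.~3.1.4]{AGS}, and the recent account by Mielke and Rossi \cite{MR}. Stefanelli applied it to $G$. To do so, he constructs a measurable selection of $\tau\mapsto M_G(\tau,v)$ by the Kuratowski--Ryll-Nardzewski theorem, proves by compactness that $\hG(\cdot,v)$ is continuous, and identifies its derivative through two-sided bounds on difference quotients and a further compactness argument \cite[Secs.~6.1--6.3]{S}. The proof of Lemma \ref{lem:envelope} replaces these three subsections. It combines concavity with the elementary envelope argument for arbitrary choice sets, for which see Milgrom and Segal \cite[Thm.~1]{MS}.

The continuation argument of Lemma \ref{lem:induction} replaces the two discrete Gronwall estimates in \cite[Secs.~5 and 6.5]{S}. The second of these estimates is the reason for the stronger condition on the partitions in \cite{S}.

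Other variational approaches to curves of maximal slope have recently been studied in \cite{ASS,GQ}. They rest on different functionals and are not used here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conditional convergence}\label{sec:cond}

Both parts of this section start from the telescoping identity
\begin{equation}\label{eq:tele}
\phi(u_k)+\sum_{i=1}^k\Big(\frac{\tau_i^{1-p}}{p}d^p(u_{i-1},u_i)+\frac{\tau_i}{q}\slo^q(u_i)\Big)
=\phi(u_0)+\sum_{i=1}^kG(\tau_i,u_{i-1},u_i).
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
Set $m^n=d(u^n_{i-1},u^n_i)/\tau^n_i$ on $(t^n_{i-1},t^n_i]$. By \eqref{eq:tele}, for all $t\in[0,T]$,
\begin{equation}\label{eq:discrete}
\phi(\ou^n(t))+\frac1p\int_0^t(m^n)^p\dr+\frac1q\int_0^t\slo^q(\ou^n)\dr\le\phi(u^n_0)+\rho^n .
\end{equation}
The right-hand side tends to $\phi(u^0)$. Hence the points $\ou^n(t)$ lie in one sublevel of $\phi$, and $m^n$ is bounded in $L^p(0,T)$. The triangle and H\"older inequalities give
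\begin{equation}\label{eq:equi}
d(\ou^n(s),\ou^n(t))\le\int_s^tm^n\dr+(\tau^n)^{1/q}\|m^n\|_{L^p}\qquad\forall\,0\le s\le t\le T.
\end{equation}
Taking $s=0$, we see that the points $\ou^n(t)$ also form a $d$-bounded set.

By \eqref{eq:A3} and a diagonal argument, we pass to a subsequence along which $m^n\rightharpoonup m$ in $L^p(0,T)$ and $\ou^n(s)$ has a $\sigma$-limit $u(s)$ for every rational $s\in[0,T]$. Note that $u(0)=u^0$. Now let $t\in[0,T]$ be arbitrary, and let $z$ be the $\sigma$-limit of some further subsequence of $\ou^n(t)$. By \eqref{eq:A1} and \eqref{eq:equi}, $d(u(s),z)\le|\int_s^tm\dr|$ for all rational $s$. Letting $s\to t$, we see that $z$ is uniquely determined. By \eqref{eq:A3}, therefore, $\ou^n(t)\sto z=:u(t)$ with no further extraction. Using \eqref{eq:A1} and \eqref{eq:equi} again, we get $u\in AC^p([0,T];U)$ and $|u'|\le m$ almost everywhere.

We take the lower limit in \eqref{eq:discrete}, using the lower semicontinuity of $\phi$, the weak lower semicontinuity of the $L^p$ norm, and \eqref{eq:A4} with Fatou's lemma. This gives ``$\le$'' in \eqref{eq:cms}. Thus the right-hand side of Young's inequality
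\[
\slo(u)\,|u'|\le\frac1p|u'|^p+\frac1q\slo^q(u)
\]
is integrable. Now \eqref{eq:sug} gives both $\phi\circ u\in W^{1,1}(0,T)$ and ``$\ge$'' in \eqref{eq:cms}.\qed

\subsection{A one-step criterion}
Set $L=\phi(u^0)+1$. The next lemma allows us to check \eqref{eq:cond} one step at a time, taking the a priori bound for granted.

\begin{lemma}\label{lem:induction}
Fix a partition, a number $\eps\in[0,1/T]$, and points $u_0,\dots,u_N\in D(\phi)$ with $\phi(u_0)\le\phi(u^0)$. Suppose that, for each $k=1,\dots,N$, the bound
\begin{equation}\label{eq:bound}
\phi(u_{k-1})+\frac1q\sum_{i=1}^{k-1}\tau_i\slo^q(u_i)\le L
\end{equation}
implies $G(\tau_k,u_{k-1},u_k)\le\eps\tau_k$. Then $\sum_{k=1}^N(G(\tau_k,u_{k-1},u_k))^+\le\eps T$.
\end{lemma}

\begin{proof}
Suppose that $G(\tau_i,u_{i-1},u_i)\le\eps\tau_i$ for all $1\le i<k$, which is vacuous if $k=1$. By \eqref{eq:tele}, the left-hand side of \eqref{eq:bound} is at most $\phi(u^0)+\eps T\le L$. Hence $G(\tau_k,u_{k-1},u_k)\le\eps\tau_k$. By induction this holds for every $k$. Take positive parts and sum.
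\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence in the geodesically convex case}\label{sec:convex}

We prove Theorem \ref{thm:2}. Let $\tau\in(0,\tau_*)$, $v\in D(\phi)$, $w\in M_E(\tau,v)$, and $\ell=d(v,w)$. Let $\gamma$ be the curve from $v$ to $w$ given by \eqref{eq:convex}. Since $E(\tau,v,v)=0$,
\[
E(\tau,v,w)\le E(\tau,v,\gamma(\theta))\le\theta E(\tau,v,w)-\frac{\kappa}{p}\theta(1-\theta)\ell^p .
\]
Subtract $\theta E(\tau,v,w)$, divide by $1-\theta$, and let $\theta\to1$. This gives
\begin{equation}\label{eq:gain}
E(\tau,v,w)\le-\frac{\kappa}{p}\ell^p=-\frac{\tau^{1-p}}{q}\ell^p-\frac{\lambda}{p}\ell^p .
\end{equation}
Adding $\tau\slo^q(w)/q$ and using \eqref{eq:euler}, we obtain
\[
\hG(\tau,v)\le G(\tau,v,w)\le-\frac{\lambda}{p}\ell^p\le\lambda^-\tau^{p-1}\phi(v).
\]
Put $\eps^n=\lambda^-L(\tau^n)^{p-2}$, which vanishes if $\lambda\ge0$ and tends to $0$ if $p>2$. In both cases, if $\{u^n_i\}$ satisfies \eqref{eq:bound} at step $k$, then
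\[
G(\tau^n_k,u^n_{k-1},u^n_k)=\hG(\tau^n_k,u^n_{k-1})\le\lambda^-L(\tau^n_k)^{p-1}\le\eps^n\tau^n_k .
\]
Lemma \ref{lem:induction} gives $\rho^n\le\eps^nT$ for large $n$. Hence \eqref{eq:cond} holds and Theorem \ref{thm:1} applies.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence without geodesic convexity}\label{sec:nonconvex}

We prove Theorem \ref{thm:3}. Again, the task is to estimate a single residual.

\subsection{Estimate of the minimum value}

\begin{lemma}\label{lem:envelope}
Let $C$ and $g$ be as in \eqref{eq:taylor}. If $\tau\in(0,\tau_*)$ and $\max\{\phi(v),\tau\slo^q(v)\}\le C$, then
\[
\hG(\tau,v)\le\frac1q\int_0^\tau g\dr .
\]
\end{lemma}

\begin{proof}
On the open quadrant $a,b>0$, the function
\[
K(a,b)=\inf_{u\in D(\slo)}\big(\phi(u)+a\,d^p(v,u)+b\,\slo^q(u)\big)
\]
is finite and is an infimum of affine functions. It is thus concave, and a finite concave function on an open convex subset of $\R^2$ is locally Lipschitz \cite[Thm.~10.4]{R}. Hence $f(s):=\hG(s,v)=K(s^{1-p}/p,s/q)-\phi(v)$ is locally Lipschitz on $(0,\infty)$.

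Let $f$ be differentiable at $s\in(0,\tau)$, and take any $u\in M_G(s,v)$. The smooth function $G(\cdot,v,u)$ lies above $f$ and touches it at $s$, so the two have the same derivative there. Therefore
\[
qf'(s)=\slo^q(u)-s^{-p}d^p(v,u)\le\slo^q(u)-\big|\partial(\phi+s\slo^q/q)\big|^q(u)\le g(s).
\]
The first inequality is \eqref{eq:slope} for $\psi=\phi+s\slo^q/q$. The second is \eqref{eq:taylor}, which applies because $s\slo^q(v)\le\tau\slo^q(v)\le C$.

Thus $f'\le g/q$ almost everywhere in $(0,\tau)$. Since $f(\delta)\le G(\delta,v,v)$, for $0<\delta<\tau$ we get
\[
f(\tau)=f(\delta)+\int_\delta^\tau f'\dr\le\frac{\delta}{q}\slo^q(v)+\frac1q\int_0^\tau g\dr .
\]
Let $\delta\to0$.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{eq:euler}, the initial points satisfy
\begin{equation}\label{eq:init}
\phi(u^n_0)\le\phi(u^0),\qquad\tau^n\slo^q(u^n_0)\le pL,\qquad d(u^0,u^n_0)\to0 .
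\end{equation}
In particular they are $d$-bounded. By \eqref{eq:A1}, every $\sigma$-convergent subsequence has limit $u^0$, so $u^n_0\sto u^0$ by \eqref{eq:A3}. Lower semicontinuity and \eqref{eq:init} then give $\phi(u^n_0)\to\phi(u^0)$. It remains to check \eqref{eq:cond}.

Take the function $g$ corresponding to $C=\max\{p,qR\}\,L$ in \eqref{eq:taylor}, and put
\[
\eps^n=\sup_{0<\tau\le\tau^n}\frac{1}{q\tau}\int_0^\tau g\dr,\qquad\text{so that }\ \eps^n\to0 .
\]
Suppose that $\{u^n_i\}$ satisfies \eqref{eq:bound} at step $k$. Then $\phi(u^n_{k-1})\le L\le C$. We also have $\tau^n_k\slo^q(u^n_{k-1})\le C$. For $k=1$ this follows from \eqref{eq:init}, while for $k\ge2$ conditions \eqref{eq:mesh} and \eqref{eq:bound} give
\[
\tau^n_k\slo^q(u^n_{k-1})\le R\,\tau^n_{k-1}\slo^q(u^n_{k-1})\le qRL .
\]
Lemma \ref{lem:envelope} now yields
\[
G(\tau^n_k,u^n_{k-1},u^n_k)=\hG(\tau^n_k,u^n_{k-1})\le\eps^n\tau^n_k .
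\]
By Lemma \ref{lem:induction}, $\rho^n\le\eps^nT$ for large $n$. Hence \eqref{eq:cond} holds and Theorem \ref{thm:1} applies.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A comment on the convexity assumption}\label{sec:remark}

It is noted in \cite[Sec.~3.1]{S} that \eqref{eq:convex} is restrictive when $p\ne2$. For $p>2$ it in fact forces $D(\phi)$ to be a single point. Indeed, let $v,w\in D(\phi)$ and $\ell=d(v,w)$, and fix $\theta\in(0,1)$ with $c:=(p-1)(1-\theta)-1>0$. Since $E(\tau,v,\cdot)\ge-\phi(v)$, assumption \eqref{eq:convex} gives
\[
-\phi(v)\le\theta\big(\phi(w)-\phi(v)\big)-\frac{\lambda}{p}\theta(1-\theta)\ell^p-\frac{c\,\theta}{p}\tau^{1-p}\ell^p\qquad\forall\tau\in(0,\tau_*).
\]
Letting $\tau\to0$, we find $\ell=0$.

Section \ref{sec:convex} does not exploit this degeneracy. It uses \eqref{eq:convex} only through \eqref{eq:gain}, and \eqref{eq:gain} also holds whenever $\phi$ itself is $(\lambda,p)$-geodesically convex. (For $p=2$, estimates of this kind are classical; compare \cite[Sec.~3.1]{AGS}.) To check this, take $w\in M_E(\tau,v)$ and a geodesic $\gamma$ from $v$ to $w$ along which the convexity inequality for $\phi$ holds. Since $d(v,\gamma(\theta))=\theta\ell$,
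\[
E(\tau,v,w)\le E(\tau,v,\gamma(\theta))\le\theta\big(\phi(w)-\phi(v)\big)-\frac{\lambda}{p}\theta(1-\theta)\ell^p+\frac{\theta^p\tau^{1-p}}{p}\ell^p=:h(\theta),
\]
with equality at $\theta=1$. Hence $0\ge h'(1)=E(\tau,v,w)+\kappa\ell^p/p$, which is \eqref{eq:gain}. Theorem \ref{thm:2} therefore remains true when \eqref{eq:convex} is replaced by the $(\lambda,p)$-geodesic convexity of $\phi$, with no curvature condition on $U$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
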